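\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

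\title{Robust Utility Maximization in Non-dominated Models\\ with Measurable and Unbounded Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exponential utility maximization under volatility uncertainty, with portfolios constrained to a closed set that need not be convex. The liability, the drift, the constraints and the volatility sets are only measurable, and all may be unbounded. Each model is required to have a risk-neutral measure of finite entropy under which the negative part of the liability is integrable. We show that as soon as the value is finite, it is given by the minimal solution of a second order BSDE with quadratic growth, and that a min-max identity holds. An optimal strategy exists if the volatility is invertible or the constraints are compact. This extends a theorem of Matoussi, Possama\"i and Zhou and its improvement by Lin, and applies to power utility as well. Examples show that the remaining hypotheses cannot be dropped, and that the min-max identity fails when absolute risk aversion is not constant.
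\end{abstract}

\section{Introduction}

An investor who owes an amount $\xi$ at time $T$, and who hesitates between the models of a family $\Pc$, is led to the problem
$$V^\xi(x)=\sup_{\pi\in\Ac}\ \inf_{\P\in\Pc}\E^\P\big[U(X_T^\pi-\xi)\big].$$
Here $X^\pi$ is the wealth generated from the capital $x$ by a strategy $\pi$ with values in a closed set $A$. For one model, a bounded liability and $U(x)=-e^{-\beta x}$, the answer is given by a quadratic backward stochastic differential equation (BSDE). This is due to Rouge and El Karoui \cite{rek} for convex constraints and to Hu, Imkeller and M\"uller \cite{him} in general.

If the volatility is uncertain, $\Pc$ is not dominated. Matoussi, Possama\"i and Zhou \cite{mpz} showed that the BSDE should then be replaced by a second order BSDE (2BSDE) in the sense of Soner, Touzi and Zhang \cite{stz}. Their theorem rests on \cite{pz}. It requires $\xi$ to be a quasi-sure uniform limit of bounded uniformly continuous functions, the drift to be bounded and uniformly continuous, and the volatility to stay between two positive bounds. It also requires either small data or a smooth set $A$. Lin \cite{lin} removed this last requirement, while keeping bounded and uniformly continuous data.

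Later work relaxes these hypotheses separately. Regularity was removed for Lipschitz 2BSDEs by Possama\"i, Tan and Zhou \cite{ptz}; see \cite{prs} for general semimartingales. Hu, Tang and Wang \cite{htw} solve quadratic equations with unbounded terminal values, for convex generators and in the quasi-continuous framework of $G$-expectation. For one model, Hu, Liang and Tang \cite{hlt} treat unbounded liabilities, with a class (D) condition on strategies. They assume that $A$ is convex and that $\E[e^{p\beta\xi^+}+e^{\varepsilon\xi^-}]<\infty$ for some $p>1$ and $\varepsilon>0$. Convex duality has been applied to non-dominated problems in \cite{dk,bkn}, and to exponential utility with unbounded endowments in discrete time by Bartl \cite{bartl}. It does not apply to non-convex constraints.

Our main result, Theorem \ref{thm:main}, removes these restrictions together. The data are measurable and may be unbounded, $A$ is any closed random set, and the volatility ranges over a random set with no upper or lower bound. In place of exponential moments we obtain a necessary and sufficient condition: the 2BSDE characterization holds if and only if the value is finite. This is in turn equivalent to a uniform lower bound on the values of the individual models. Unbounded, degenerate and random volatility sets were proposed as open directions in \cite[Section 7]{mpz}. To our knowledge the result is new even for a single model.

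We keep one standing condition, imposed model by model with no uniformity: the risk-neutral measure has finite entropy and integrates $\xi^-$. Two definitions also have to be adapted to unbounded data. A strategy is admissible if its wealth is a risk-neutral supermartingale, and the solution of the 2BSDE is its smallest supersolution. For bounded data both give back the objects of \cite{mpz,lin} (Theorem \ref{thm:min}). We do not treat drift uncertainty or power utilities with positive exponent.

The proof starts from the fact that the generator becomes nonnegative under the risk-neutral measures. We approximate it from below by bounded Lipschitz generators, for which integrable terminal values suffice. We then pass to the limit in a supermartingale inequality, which requires no uniform estimate. Minimal supersolutions for nonnegative generators come from Drapeau, Heyne and Kupper \cite{dhk1} and Heyne, Kupper and Mainberger \cite{hkm}. Under volatility uncertainty they were studied in \cite{dhk2}, for relatively compact families, convex or normalized generators, and among uniformly continuous supersolutions. The general plan of our construction (pathwise value function, right limits, decomposition, aggregation) follows \cite{stz,nvh,nn,ptz}.

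Section \ref{sec:pre} develops the 2BSDE theory that we need, and Section \ref{sec:market} describes the market. Exponential and power utilities are treated in Sections \ref{sec:exp} and \ref{sec:pow}. Section \ref{sec:ex} contains examples and counterexamples.

\section{Preliminaries}\label{sec:pre}

\subsection{Probability spaces}

Let $\Omega=\{\omega\in C([0,T];\R^d):\omega_0=0\}$, with canonical process $B$ and raw filtration $\F=(\Fc_t)$. Let $\widehat a$ be the density of the quadratic variation of $B$, constructed pathwise and locally in time \cite{kar}. It is an $\F$-predictable process with values in the nonnegative symmetric matrices. We set $\sigma=\widehat a^{1/2}$, denote its pseudo-inverse by $\sigma^\dagger$, and put $\Pi=\sigma\sigma^\dagger$.

For $(t,\omega)\in[0,T)\times\Omega$ we are given a set $\Pc(t,\omega)$ of probability measures, which depends on $\omega$ only through $\omega_{\cdot\wedge t}$. Under each of them $B=\omega$ on $[0,t]$, and $(B_s-B_t)_{s\ge t}$ is a local martingale with quadratic variation $\int_t^\cdot\widehat a_s\,ds$. Let $\Pc=\Pc(0,\omega)$. We write $\P_{t,\omega}$ for the conditional law of $\P$ given $\Fc_t$, and $\P\otimes_t\nu=\int\nu(\omega)\P(d\omega)$ for an $\Fc_t$-measurable kernel $\nu$. The following holds throughout.

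\begin{Assumption}\label{ass}
For all $t<T$ and $\P\in\Pc$:
\begin{itemize}
\item[\rm(i)] The set $\{(\omega,\P'):\P'\in\Pc(t,\omega)\}$ is analytic.
\item[\rm(ii)] $\P_{t,\omega}\in\Pc(t,\omega)$ for $\P$-a.e.\ $\omega$.
\item[\rm(iii)] If $\nu(\omega)\in\Pc(t,\omega)$ for $\P$-a.e.\ $\omega$, then $\P\otimes_t\nu\in\Pc$.
\item[\rm(iv)] If $\P'\sim\P$ has a bounded density and $B$ is a local $\P'$-martingale, then $\P'\in\Pc$.
\end{itemize}
\end{Assumption}

\begin{Remark}\label{rem:families}
Let $\mathbf D_t(\omega)$ be any set of matrices with progressively measurable graph. The \emph{weak formulation} consists of all laws as above with $\widehat a\in\mathbf D$ a.e. It satisfies (i)--(iii) by \cite[Theorem 4.3]{nvh}, and (iv) is clear. The \emph{strong formulation} keeps only the laws of integrals $\int\alpha^{1/2}dB$ under the Wiener measure, with $\alpha$ positive definite. It satisfies (i)--(iii) by \cite[Section 2]{nn}, and in (iv) martingale representation forces $\P'=\P$. (These references use shifted paths.) The family of \cite{mpz} is the strong formulation with $\mathbf D=[\underline a,\overline a]$. Condition (iv) is a form of the saturation property of \cite{nutz}.
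\end{Remark}

\subsection{Viable models}

Fix an $\F$-predictable $\R^d$-valued process $b$ and a Borel function $\xi:\Omega\to\R$. Let $\theta=\sigma^\dagger b$. Put
$$\Lambda=\xi^-+\int_0^T|\theta_s|^2ds$$
if $b_s=\sigma_s\theta_s$ for a.e.\ $s$, and $\Lambda=\infty$ otherwise.

\begin{Definition}
A measure $\P\in\Pc(t,\omega)$ is \emph{viable} if $\Lambda<\infty$ $\P$-a.s., the measure
$$\Q=\Ec\Big(-\int_t^\cdot\sigma_s^\dagger\theta_s\,dB_s\Big)_T\cdot\P$$
is a probability, and $\E^\Q[\Lambda]<\infty$. The viable elements of $\Pc(t,\omega)$ and $\Pc$ form the sets $\Pc^*(t,\omega)$ and $\Pc^*$.
\end{Definition}

We assume that $\Pc^*\ne\emptyset$. If $\widehat a\ge\underline a>0$ and $b$ is bounded, as in \cite{mpz}, then $\Pc^*=\Pc$ whenever $\xi^-$ has a moment of some order $p>1$ under each model. ``Quasi-surely'' (q.s.) and ``polar'' refer to $\Pc^*$.

The letter $\Q$ always denotes the risk-neutral measure attached to $\P$, and likewise $\Q'$ for $\P'$. Under a given model we use the usual augmentation $\F^\P$ and write $\E_s=\E^\Q[\,\cdot\,|\Fc^\P_s]$. Conditioning on the raw $\sigma$-field $\Fc_s$ is always displayed. From the initial time of the model on,
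$$dR=b\,ds+dB,\qquad dW=\sigma^\dagger dR$$
define continuous local $\Q$-martingales, with $dR=\sigma\,dW$ and $d\langle W\rangle=\Pi\,ds$. For a semimartingale $y$ we define the predictable process $\partial y$ by
$$d[y,W]=\partial y\,ds .$$
Then $\partial y=\Pi\,\partial y$ and $|\partial y|^2ds\le d\langle y^c\rangle$, where $y^c$ is the continuous martingale part.

Processes common to all models are adapted to $\G=(\mathcal G_t)$, the right-continuous version of the filtration generated by the universal completions of the $\Fc_t$ and the polar sets. Let $\Pc^*(t^+,\P)$ be the set of $\P'\in\Pc^*$ that agree with $\P$ on $\Fc_{t+}$. They also agree on $\mathcal G_t$, since a set of $\mathcal G_t$ is $(\P+\P')$-a.e.\ equal to a set of $\Fc_{t+}$.

\begin{Lemma}\label{lem:param}
Fix $t<T$.
\begin{itemize}
\item[\rm(i)] If $H^1,\dots,H^l$ are $\F$-predictable and $\varphi\ge0$ is Borel, then
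$$\P\longmapsto\E^\P\Big[\varphi\Big(B,\int_t^TH^1dB,\dots,\int_t^TH^ldB\Big)\Big]$$
is Borel on the set of $\P\in\bigcup_\omega\Pc(t,\omega)$ for which the integrals exist. In particular, $\Pc^*(t,\cdot)$ has an analytic graph.
\item[\rm(ii)] If $\P\in\Pc^*$, then for a.e.\ $\omega$ we have $\P_{t,\omega}\in\Pc^*(t,\omega)$, with risk-neutral measure $\Q_{t,\omega}$.
\item[\rm(iii)] Let $\P\in\Pc^*$, and let $\nu(\omega)\in\Pc^*(t,\omega)$ a.s., with risk-neutral measure $\Q^\omega$. If $\int\E^{\Q^\omega}[\Lambda]\,\Q(d\omega)<\infty$, then $\P\otimes_t\nu\in\Pc^*$, with risk-neutral measure $\int\Q^\omega\,\Q(d\omega)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $H^{m,n}_s=n\int_{(s-1/n)\vee t}^sH_r\1_{\{|H_r|\le m\}}dr$. Integration by parts expresses $\int_t^TH^{m,n}dB$ as a Borel function of the path. Whenever $\int_t^T|\sigma H|^2ds<\infty$ a.s., we have
$$\lim_m\lim_n\int_t^T|\sigma(H^{m,n}-H)|^2ds=0\quad\text{a.s.},$$
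so the stochastic integrals converge in probability. The joint law in (i) is thus an iterated weak limit of Borel functions of $\P$, which proves (i).

Choose a sequence of pairs $(m,n)$ along which both convergences hold a.s. It shows that, for $\P\in\Pc$, a Borel version of $\int_t^THdB$ under $\P$ is also a version under $\P_{t,\omega}$ for a.e.\ $\omega$. Apply this with $H=\sigma^\dagger\theta$ to $\P$ and to $\P\otimes_t\nu$, and factor the stochastic exponential at time $t$. Bayes' rule gives (ii) and (iii).
\end{proof}

\subsection{The generator}

In the rest of this section, $\zeta$ is a real Borel function with $\zeta^-\le C\Lambda$ for some constant $C$. The generator $g_t(\omega,w)\in[0,\infty)$ is $\F$-predictable in $(t,\omega)$ and continuous in $w\in\R^d$. No growth or convexity condition is imposed. Following \cite{lsm}, set
$$g^k_t(w)=k\wedge\inf_{w'}\{g_t(w')+k|w-w'|\},\qquad k\ge1.$$
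Then $0\le g^k\le k$, the function $g^k$ is $k$-Lipschitz, and $g^k\uparrow g$.

\begin{Lemma}\label{lem:bsde}
Let $\P\in\Pc^*(t,\omega)$, let $\tau$ be a stopping time in $[t,T]$, and let $\eta\in L^1(\Fc^\P_\tau,\Q)$. There is a unique semimartingale $y$ on $[t,\tau]$, denoted by $y_s=\Yc^k_{s,\tau}[\eta]$, such that
\begin{equation}\label{eq:bsde}
y_s=\E_s\Big[\eta+\int_s^\tau g^k_r(\partial y_r)dr\Big].
\end{equation}
\begin{itemize}
\item[\rm(i)] Suppose that $y'_\tau\ge\eta$, that $(y')^-$ is of class (D), and that $y'-y'_t+\int_t^\cdot g^k(\partial y')dr$ is a local martingale minus an adapted nondecreasing process. Then $y'\ge y$.
\item[\rm(ii)] If $\eta'\le\eta$ and $\Yc^k_{s,\tau}[\eta']\ge\Yc^k_{s,\tau}[\eta]$ for a deterministic $s\le\tau$, then $\eta'=\eta$.
\item[\rm(iii)] If $y'$ solves \eqref{eq:bsde} with a bounded process $\phi$ added to the generator, then
$$\E^\Q|y_s-y'_s|\le C_k\|\phi\|_{L^2(dr\otimes\Q)},$$
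where $C_k$ depends only on $k$ and $T$.
\item[\rm(iv)] The map $\Yc^k_{s,\tau}$ is continuous in $L^1(\Q)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Subtracting $\E_s[\eta]$ leaves an equation with zero terminal value and a bounded Lipschitz generator. The usual contraction argument solves it in any filtration \cite[Section 5]{epq}.

For (i)--(iii), put $\delta=y-y'$ and write $g^k(\partial y)-g^k(\partial y')=\mu\cdot\partial\delta$ with $|\mu|\le k$. Let $\Q^\mu=\Ec(\int\mu\,dW)_\tau\cdot\Q$. In (i),
$$\delta=\delta_t+M+K-\int_t^\cdot\mu\cdot\partial\delta\,dr,$$
with $M$ a local martingale and $K$ nondecreasing. We have $|\mu\cdot\partial\delta|\le k$, the process $\delta^+$ is of class (D), and $\delta_\tau\le0$. Localization therefore gives $\delta\le kT$. Under $\Q^\mu$ the process $M-\int\mu\cdot\partial\delta\,dr$ is a local martingale. Since $\delta^+$ is bounded, a second localization gives $\delta\le0$.

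In (ii), $\delta$ is a nonnegative local $\Q^\mu$-martingale with $\delta_s=0$, so $\delta_\tau=0$. In (iii), $\delta$ is bounded and $\delta_s=-\E_s^{\Q^\mu}\int_s^\tau\phi\,dr$, so the Cauchy--Schwarz inequality applies.

For (iv), let $\eta_n\to\eta$ in $L^1$ and $m^n=\E_\cdot[\eta_n-\eta]$. By Burkholder's weak-type inequality, $[m^n]_\tau\to0$ in probability. The process $y+m^n$ solves \eqref{eq:bsde} for $\eta_n$, with a perturbation $|\phi^n|\le k(1\wedge|\partial m^n|)$. As $\phi^n\to0$ in $L^2$, we conclude by (iii).
\end{proof}

By (i), $\Yc^k_{s,\tau}[\eta]$ is nondecreasing in $k$ and $\eta$. By uniqueness, these operators are local and have the flow property. Also
\begin{equation}\label{eq:sandwich}
\E_s[\eta]\le\Yc^k_{s,\tau}[\eta]\le\E_s[\eta+k(\tau-s)].
\end{equation}
For $\P\in\Pc^*(t,\omega)$ we set
$$y^{k,\P}=\Yc^k_{\cdot,T}[\zeta\wedge k],\qquad J^k_t(\P)=\E^\Q[y_t^{k,\P}].$$

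\begin{Lemma}\label{lem:J}
The map $J^k_t$ is Borel on $\bigcup_\omega\Pc^*(t,\omega)$. For $\P\in\Pc^*$,
$$J^k_t(\P_{t,\omega})=\E^\Q[y_t^{k,\P}|\Fc_t](\omega)\quad\text{for a.e.\ }\omega.$$
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:bsde}(iv) we may replace $\zeta\wedge k$ by a bounded Borel function $\eta$. The predictable $\sigma$-field is countably generated. Hence there is a countable set $\mathcal H$ of bounded $\F$-predictable processes that is dense in $L^2(ds\otimes\Q)$ for every $\Q$. For a square integrable predictable $H$, let
$$\chi^H=\eta+\int_t^Tg^k(\Pi H)ds,\qquad e(H)=\big\|\partial(\E_\cdot[\chi^H])-\Pi H\big\|_{L^2([t,T]\times\Omega)}.$$
It\^o's isometry gives
\begin{equation}\label{eq:residual}
e(H)^2=\sup_{H'\in\mathcal H}\E^\Q\Big[2\Big(\chi^H-\int_t^THdW\Big)\int_t^TH'dW-\int_t^T|\Pi H'|^2ds\Big].
\end{equation}
Lemma \ref{lem:bsde}(iii), applied to $\E_\cdot[\chi^H]-\int_t^\cdot g^k(\Pi H)ds$, yields $|J^k_t(\P)-\E^\Q[\chi^H]|\le kC_ke(H)$. Moreover $e(H)\to0$ when $H\to\partial y$ in $L^2$, where $y=\Yc^k_{\cdot,T}[\eta]$. Hence
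$$J^k_t(\P)=\sup_{H\in\mathcal H}\big\{\E^\Q[\chi^H]-kC_ke(H)\big\},$$
which is Borel by \eqref{eq:residual} and Lemma \ref{lem:param}(i).

Now let $\P\in\Pc^*$, and let $H$ be an $\F$-predictable version of $\partial y$. For each $H'\in\mathcal H$, the product in \eqref{eq:residual} has zero conditional expectation given $\Fc_t$. By Lemma \ref{lem:param}(ii) and its proof, $e(H)=0$ under $\P_{t,\omega}$ for a.e.\ $\omega$. Therefore $J^k_t(\P_{t,\omega})=\E^{\Q_{t,\omega}}[\chi^H]=\E^\Q[y_t|\Fc_t](\omega)$.
\end{proof}

\subsection{2BSDEs with a nonnegative generator}

Consider the equation
\begin{equation}\label{eq:2bsde}
Y_t=\zeta+\int_t^Tg_s(\sigma_sZ_s)ds-\int_t^TZ_sdR_s+K^\P_T-K^\P_t,\quad 0\le t\le T,\quad\P\text{-a.s.},\ \P\in\Pc^*.
\end{equation}

\begin{Definition}\label{def:super}
A \emph{supersolution} is a pair $(Y,Z)$, with $Y$ c\`adl\`ag and $\G$-adapted and $Z$ $\G$-predictable, such that
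$$Y_0^\star:=\inf\{c\in\R:Y_0\le c\ \text{q.s.}\}<\infty$$
and, for each $\P\in\Pc^*$, equation \eqref{eq:2bsde} holds with a nondecreasing process $K^\P$ starting at $0$, and $Y^-$ is of class (D) under $\Q$. It is the \emph{minimal solution} if $Y\le Y'$ q.s.\ for every supersolution $(Y',Z')$.
\end{Definition}

Since $\sigma Z=\partial Y$, the minimal solution is unique as a pair $(Y,\sigma Z)$. The constant $Y_0^\star$ is needed because, for measurable data, $Y_0$ may depend on the initial volatility.

\begin{Theorem}\label{thm:2bsde}
Let $v=\sup_k\sup_{\P\in\Pc^*}J^k_0(\P)$. Equation \eqref{eq:2bsde} has a supersolution if and only if $v<\infty$. In that case it has a minimal solution, $Y_0^\star=v$, and for all $t$ and $\P\in\Pc^*$,
\begin{equation}\label{eq:rep}
Y_t=\esup_{k\ge1,\ \P'\in\Pc^*(t^+,\P)}y_t^{k,\P'},\quad\P\text{-a.s.}
\end{equation}
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:bsde}(i), any supersolution $Y'$ dominates every $y^{k,\P}$. So $v\le(Y')^\star_0$, and $Y'_t$ dominates the right side of \eqref{eq:rep}. It remains to construct, when $v<\infty$, a supersolution satisfying $Y_0\le v$ and the inequality $\le$ in \eqref{eq:rep}. We do so in five steps.

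\step1 \emph{Dynamic programming.} Let
$$v^k_t(\omega)=\sup_{\P\in\Pc^*(t,\omega)}J^k_t(\P)\quad(t<T),\qquad v^k_T=\zeta\wedge k.$$
By Lemmas \ref{lem:param} and \ref{lem:J} and \cite[Propositions 7.47 and 7.50]{bs}, $v_t^k$ is a universally measurable function of $\omega_{\cdot\wedge t}$, and it has universally measurable $\varepsilon$-optimal selectors. For $\P\in\Pc^*$, Lemma \ref{lem:J} gives
\begin{equation}\label{eq:cond}
\E^\Q[y^{k,\P}_t|\Fc_t]\le v^k_t\le k+kT,\quad\P\text{-a.s.}
\end{equation}

Fix $\P\in\Pc^*$ and $t<T$. Modify an $\varepsilon$-optimal selector on a null set to get an $\Fc_t$-measurable kernel $\nu$. Let $\nu_n(\omega)=\nu(\omega)$ if the risk-neutral expectation of $\Lambda$ in the model $\nu(\omega)$ is at most $n$, and $\nu_n(\omega)=\P_{t,\omega}$ otherwise. Then $\P\otimes_t\nu_n$ is viable by Lemma \ref{lem:param}(iii), and $J^k_t(\nu_n)\to J^k_t(\nu)$ in $L^1(\Q)$ by dominated convergence. Letting $\varepsilon\to0$, we find $\P^n\in\Pc^*$ such that $\P^n=\P$ and $\Q^n=\Q$ on $\Fc_t$, and
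$$\eta_n:=\E^{\Q^n}[y_t^{k,\P^n}|\Fc_t]\longrightarrow v_t^k\quad\text{in }L^1(\Q).$$
The process equal to $y^{k,\P^n}$ on $[0,t)$ and to $\eta_n$ at $t$ solves \eqref{eq:bsde} on $[0,t]$. That equation involves the measure only through its restriction to $\Fc_t$. Thus, for $s<t$,
\begin{equation}\label{eq:approx}
y_s^{k,\P^n}=\Yc^k_{s,t}[\eta_n]\longrightarrow\Yc^k_{s,t}[v^k_t]\quad\text{in }L^1(\Q).
\end{equation}
Applying \eqref{eq:cond} at time $s$ under $\P^n$, we obtain
\begin{equation}\label{eq:dpp}
v^k_s\ge\E^\Q\big[\Yc^k_{s,t}[v^k_t]\,\big|\,\Fc_s\big],\qquad s<t\le T.
\end{equation}
(For $t=T$ this is \eqref{eq:cond} itself.)

\step2 \emph{Regularization.} Let $v_t=\sup_kv^k_t$, so that $v_0=v$ and $v_T=\zeta$. By \eqref{eq:sandwich}, \eqref{eq:dpp} and monotone convergence, $(v_t)$ is a $\Q$-supermartingale and $v^k_t\to v_t$ in $L^1(\Q)$. In \eqref{eq:dpp} we may replace $\Yc^k$ by $\Yc^j$ with $j\le k$, and then let $k\to\infty$. This gives
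\begin{equation}\label{eq:dpp2}
v_s\ge\E^\Q\big[\Yc^j_{s,t}[v_t]\,\big|\,\Fc_s\big]\quad\text{for all }j.
\end{equation}
Define $Y_T=\zeta$ and $Y_t=\limsup_{r\downarrow t}v_r$ for $t<T$, with $r$ rational. This process is $\G$-adapted. By the regularization theorem for supermartingales, it is c\`adl\`ag outside a polar set, on which we set it to zero. Under each $\Q$ it is a supermartingale, $\E^\Q[Y_0]\le v$, and $v_r\to Y_t$ in $L^1$ as $r\downarrow t$.

In particular $Y_t\ge\E_t[\zeta]$, so $Y^-$ is of class (D). By \eqref{eq:approx}, the right side of \eqref{eq:rep} dominates $\E_t[v^k_r]$ for all $k$ and $r>t$. Hence it dominates $Y_t$.

We claim that for all $j$, all $s$ and all stopping times $\tau$ in $[s,T]$,
\begin{equation}\label{eq:os}
Y_s\ge\Yc^j_{s,\tau}[Y_\tau].
\end{equation}
For $s<r<t$, \eqref{eq:dpp2} and \eqref{eq:sandwich} give $\E_s[v_r]\ge\Yc^j_{s,t}[v_t]-j(r-s)$. So $Y_s\ge\Yc^j_{s,t}[v_t]$. For $s<t<r$ it follows that $Y_s\ge\Yc^j_{s,r}[v_r]\ge\Yc^j_{s,t}[\E_t[v_r]]$. Letting $r\downarrow t$ proves \eqref{eq:os} for deterministic $\tau$, and backward induction extends it to stopping times with finitely many values. In general, take such times $\tau_n\downarrow\tau$. Then $Y_s\ge\Yc^j_{s,\tau}[\E_\tau[Y_{\tau_n}]]$ and $Y_{\tau_n}\to Y_\tau$ in $L^1$, so Lemma \ref{lem:bsde}(iv) proves the claim.

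\step3 \emph{The process $Y+\int_0^\cdot g(\partial Y)ds$ is a local $\Q$-supermartingale.} This is a nonlinear Doob--Meyer theorem of the type of Peng \cite{peng}. We argue directly, since $Y$ is only integrable. Write $Y=Y_0+M-\Gamma^0$, with $M$ a local martingale and $\Gamma^0$ predictable and nondecreasing. By monotone convergence, it suffices to prove that
$$\Gamma=\Gamma^0-\int_0^\cdot g^j(\partial Y)ds$$
is nondecreasing for each $j$. The singular part of $d\Gamma$ is nonnegative. By the theorems of Lebesgue and Fubini, it is therefore enough to show that for each $t<T$ the event
$$F=\Big\{\limsup_{s\downarrow t}\frac{\Gamma_s-\Gamma_t}{s-t}<0\Big\}\in\Fc_t^\P$$
is null.

Suppose it is not. Let $\varrho$ be the debut of the predictable set $\{(s,\omega):s>t,\ \omega\in F,\ \Gamma_s\ge\Gamma_t\}$. Then $\varrho>t$. By right-continuity the graph of $\varrho$ lies in this set, so $\varrho$ is predictable. Let $(\varrho_n)$ announce $\varrho$ and let $(\tau_n)$ reduce $M$. Put $\tau=t\vee(\varrho_n\wedge\tau_n\wedge T)$ on $F$ and $\tau=t$ elsewhere. For large $n$ the event $\{\tau>t\}$ is not null, and on it $\Gamma_\tau<\Gamma_t$.

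The process $Y+\Gamma-\Gamma_t$ solves \eqref{eq:bsde} on $[t,\tau]$ with generator $g^j$. Together with \eqref{eq:os}, this gives
$$\Yc^j_{t,\tau}[Y_\tau+\Gamma_\tau-\Gamma_t]=Y_t\ge\Yc^j_{t,\tau}[Y_\tau],$$
which contradicts Lemma \ref{lem:bsde}(ii).

\step4 \emph{We have $Y_0\le v$, and the process}
$$\Xi=Y-Y_0+\int_0^\cdot g(\partial Y)ds-\int_0^\cdot\partial Y\,dW$$
\emph{is nonincreasing.} The second assertion is a version of the optional decomposition theorem \cite{fk}. We prove it using only bounded densities, because these preserve viability.

Let $D$ be a bounded, strictly positive $\Q$-martingale with mean one and $[D,B]=0$. By Girsanov's theorem, $D$ is also a $\P$-martingale, and $B$ is a local martingale under $\P'=D_T\cdot\P$. Assumption \ref{ass}(iv) gives $\P'\in\Pc^*$, with $\Q'=D_T\cdot\Q$. Taking $D$ constant in time, we get $\E^\Q[D_0Y_0]\le v$ for all such $D_0$. Hence $Y_0\le v$.

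Next, $[\Xi,B]=0$, and by Step 3 the process $\Xi$ is a local supermartingale under every such $\Q'$. Take for $D$ a stopped exponential $\Ec(N)$ and integrate by parts. We find that
\begin{equation}\label{eq:tilt}
\Xi+[\Xi,N]\ \text{ is a local $\Q$-supermartingale}
\end{equation}
for every local martingale $N$ with bounded jumps, $N_0=0$, $\Delta N>-1$ and $[N,B]=0$. Let $\Xi=M-\Gamma$ now denote the Doob--Meyer decomposition of $\Xi$. The choice $N=\lambda M^c$ gives $\lambda\langle M^c\rangle\le\Gamma$ for all $\lambda>0$. So $M^c=0$.

Let $I$ count the jumps of $\Xi$ in a set bounded away from zero. Let $\tilde I$ be its compensator and $p=\Delta\tilde I\in[0,1]$. For $\lambda>-1$, take
$$N=\int_0^\cdot\frac{\lambda}{1+\lambda p}\,d(I-\tilde I),\qquad\text{so that}\quad 1+\Delta N=\frac{1+\lambda\Delta I}{1+\lambda p}.$$
Integrate the bounded positive process $1+\lambda p$ against \eqref{eq:tilt}. Since $p$ is summable and carried by a sequence of predictable times, $\int p\,d\Xi=\sum p\,\Delta\Xi$. The terms in $p$ cancel, and so
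$$\Xi+\lambda\sum\Delta\Xi\,\Delta I\ \text{ is a local supermartingale for every }\lambda>-1.$$
With the set $(\varepsilon,\infty)$ and $\lambda\to\infty$, we see that $\Xi$ has no positive jumps. Now take the set $(-\infty,-\varepsilon)$, and let $\lambda\downarrow-1$ and then $\varepsilon\downarrow0$. We see that $\Sigma=\sum|\Delta\Xi|$ is locally integrable, and that $\Gamma-\tilde\Sigma$ is nondecreasing, where $\tilde\Sigma$ is the compensator of $\Sigma$. The process
$$\Xi+\Sigma=(M+\Sigma-\tilde\Sigma)-(\Gamma-\tilde\Sigma)$$
is continuous. Its martingale part is therefore both continuous and purely discontinuous, hence zero. Thus $\Xi=-\Sigma-(\Gamma-\tilde\Sigma)$ is nonincreasing.

\step5 \emph{Aggregation.} By \cite{kar}, the covariation $[Y,B]$ has a single continuous $\G$-adapted version, valid in all models. Let $Z$ be $(\sigma^\dagger)^2$ times its left derivative where this exists, and $0$ elsewhere. Then $Z$ is $\G$-predictable and $\sigma Z=\partial Y$ in every model. So \eqref{eq:2bsde} holds with $K^\P=-\Xi$.
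\end{proof}

\section{Robust utility maximization}\label{sec:market}

The interest rate is zero, and $d$ stocks follow $dS={\rm diag}[S]\,dR$, where $dR=b\,dt+dB$. The constraints are nonempty closed sets $A_t(\omega)\subset\R^d$, forming an $\F$-predictable set-valued map. A strategy $\pi$ records the amounts held in the stocks, and its wealth is
$$X^\pi=x+\int_0^\cdot\pi_s\,dR_s .$$

\begin{Definition}\label{def:adm}
For $\P\in\Pc^*$, let $\Ac^\P$ be the set of $\F^\P$-predictable $\pi$ such that $\pi\in A$ $dt\otimes\P$-a.e., $\int_0^T|\sigma\pi|^2dt<\infty$ a.s., and $X^\pi$ is a $\Q$-supermartingale. Let $\Ac$ be the set of $\G$-predictable processes that belong to every $\Ac^\P$.
\end{Definition}

The supermartingale condition is the usual one for superhedging under volatility uncertainty \cite{nn}. As in \cite{mpz}, a strategy may depend on the current value of $\widehat a$. With $\sup\emptyset=-\infty$, the robust value and the value of a single model are
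$$V^\xi(x)=\sup_{\pi\in\Ac}\ \inf_{\P\in\Pc^*}\E^\P[U(X^\pi_T-\xi)],\qquad V^{\xi,\P}(x)=\sup_{\pi\in\Ac^\P}\E^\P[U(X^\pi_T-\xi)].$$

\section{Robust exponential utility}\label{sec:exp}

Let $U(x)=-e^{-\beta x}$ with $\beta>0$.

\subsection{The value function and optimal strategies}

The 2BSDE of \cite{mpz} is
\begin{equation}\label{eq:main}
Y_t=\xi-\int_t^TZ_sdB_s-\int_t^T\widehat F_s(Z_s)ds+K_T^\P-K_t^\P,\qquad \widehat F_t(z)=z\cdot b_t+\frac{|\theta_t|^2}{2\beta}-g_t(\sigma_tz),
\end{equation}
where
\begin{equation}\label{eq:gexp}
g_t(w)=\frac\beta2\dist^2\Big(w+\frac{\theta_t}\beta,\ \sigma_tA_t\Big).
\end{equation}
It is equation \eqref{eq:2bsde} for
$$\bar Y=Y-\frac1{2\beta}\int_0^\cdot|\theta_s|^2ds,\qquad\zeta=\xi-\frac1{2\beta}\int_0^T|\theta_s|^2ds,$$
with $\zeta=0$ on $\{\Lambda=\infty\}$. We transfer Definition \ref{def:super} to \eqref{eq:main} through this change of variable. Below, $\proj_E(w)$ is the set of points of $E$ nearest to $w$.

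\begin{Theorem}\label{thm:main}
Let $\xi$ be Borel, $b$ predictable, and $A$ predictable with nonempty closed values. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $V^\xi(x)>-\infty$;
\item[\rm(b)] $\inf_{\P\in\Pc^*}V^{\xi,\P}(x)>-\infty$;
\item[\rm(c)] the 2BSDE \eqref{eq:main}--\eqref{eq:gexp} has a minimal solution $(Y,Z)$.
\end{itemize}
When they hold,
$$V^\xi(x)=-\exp\big(-\beta(x-Y_0^\star)\big).$$
If in addition $\sigma A$ is closed $dt\otimes\P$-a.e.\ for all $\P\in\Pc^*$, there is an optimal strategy $\pi^*\in\Ac$, with
$$\sigma_t\pi_t^*\in\proj_{\sigma_tA_t}\Big(\sigma_tZ_t+\frac{\theta_t}\beta\Big).$$
\end{Theorem}

\begin{Remark}
The set $\sigma A$ is closed if $\widehat a$ is invertible, so always in the strong formulation. It is also closed if $A$ is compact or $d=1$. Condition (a) holds if $0\in A$ and $\sup_{\P\in\Pc^*}\E^\P[e^{\beta\xi}]<\infty$, which for $A=\{0\}$ is also necessary. It may hold with no exponential moment at all, see Section \ref{ex:call}.
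\end{Remark}

We prove a more general statement, which will also cover power utility. A \emph{cost} is an $\F$-predictable normal integrand $c_t(\omega,\pi)\in[0,\infty]$ in the sense of \cite[Chapter 14]{rw}, not identically infinite in $\pi$. Set
\begin{equation}\label{eq:gc}
g_t(w)=\inf_{\pi\in\R^d}\Big\{\frac\beta2\Big|w+\frac{\theta_t}\beta-\sigma_t\pi\Big|^2+c_t(\pi)\Big\}.
\end{equation}
This function is finite and nonnegative, and predictable by \cite[Theorem 14.37]{rw}. Its square root is $\sqrt{\beta/2}$-Lipschitz, as an infimum of such functions. So Theorem \ref{thm:2bsde} applies to $(g,\zeta)$. Let
$$G^\pi=\int_0^\cdot\pi\,dR-\int_0^\cdot c(\pi)ds,\qquad\mathcal C(\P,\pi)=\frac1\beta\log\E^\P\big[e^{\beta(\xi-G_T^\pi)}\big].$$
Define $\Ac^\P_c$ and $\Ac_c$ as in Definition \ref{def:adm}, with $G^\pi$ in place of $X^\pi$ and $\int_0^Tc(\pi)ds<\infty$ in place of $\pi\in A$.

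\begin{Proposition}\label{prop:cost}
For every cost $c$,
$$\inf_{\pi\in\Ac_c}\ \sup_{\P\in\Pc^*}\mathcal C(\P,\pi)=\sup_{\P\in\Pc^*}\ \inf_{\pi\in\Ac_c^\P}\mathcal C(\P,\pi)=v.$$
Suppose that $v<\infty$, and that in every model the infimum \eqref{eq:gc} at $w=\sigma Z$ is attained a.e. Then it is attained by a process $\pi^*\in\Ac_c$, and $\sup_\P\mathcal C(\P,\pi^*)=v$.
\end{Proposition}

\begin{proof}
Let $\tilde G^\pi=G^\pi-\beta^{-1}\int_0^\cdot\theta\,dW$. By viability, $\int\theta\,dW$ is a square integrable $\Q$-martingale. Since $d\P/d\Q=\Ec(\int\theta\,dW)_T$, we have
\begin{equation}\label{eq:change}
e^{\beta\mathcal C(\P,\pi)}=\E^\Q\big[e^{\beta(\zeta-\tilde G^\pi_T)}\big].
\end{equation}

\step1 \emph{Lower bound.} Let $\pi\in\Ac_c^\P$ with $\mathcal C(\P,\pi)<\infty$. Write the positive martingale $M=\E_\cdot[e^{\beta(\zeta-\tilde G_T^\pi)}]$ as $M_0\Ec(N)$, and put
$$y^\pi=\frac1\beta\log M+\tilde G^\pi.$$
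Then $y^\pi_T=\zeta$. As $\tilde G^\pi$ is a supermartingale, Jensen's inequality gives $y^\pi\ge\E_\cdot[\zeta]$. Let
$$u=\partial N/\beta=\partial y^\pi+\theta/\beta-\sigma\pi.$$
We have $d\langle N^c\rangle\ge\beta^2|u|^2ds$ and
$$\log M=\log M_0+N-\tfrac12\langle N^c\rangle-\sum\big(\Delta N-\log(1+\Delta N)\big).$$
Hence $y^\pi-y^\pi_0+\int_0^\cdot(\frac\beta2|u|^2+c(\pi))ds$ is a local martingale minus a nondecreasing process. By \eqref{eq:gc}, the integrand is at least $g^k(\partial y^\pi)$. Lemma \ref{lem:bsde}(i) yields
\begin{equation}\label{eq:lower}
y^\pi\ge y^{k,\P}\quad\text{for all }k.
\end{equation}
By \eqref{eq:change} and Jensen's inequality, $\mathcal C(\P,\pi)\ge\E^\Q[y^\pi_0]\ge J_0^k(\P)$. Thus
$$v\le\sup_\P\inf_{\Ac^\P_c}\mathcal C\le\inf_{\Ac_c}\sup_\P\mathcal C,$$
and we may assume that $v<\infty$.

\step2 \emph{Upper bound.} Let $(\bar Y,Z)$ be the minimal solution of \eqref{eq:2bsde}. For $\varepsilon>0$, measurable selection \cite[Proposition 14.33 and Corollary 14.6]{rw} gives a $\G$-predictable $\pi$ such that
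\begin{equation}\label{eq:select}
\frac\beta2|u|^2+c(\pi)\le g(\sigma Z)+\varepsilon,\qquad\text{where now }u=\sigma Z+\theta/\beta-\sigma\pi.
\end{equation}
Under the attainment hypothesis we may take $\varepsilon=0$. In each model $\int_0^T(|\sigma\pi|^2+c(\pi))ds<\infty$ a.s., and
$$d(\bar Y-\tilde G^\pi)=u\,dW+\big(c(\pi)-g(\sigma Z)\big)ds-dK^\P.$$
Consequently
\begin{equation}\label{eq:upper}
e^{\beta(\zeta-\tilde G_T^\pi)}\le e^{\beta(\bar Y_t-\tilde G^\pi_t+\varepsilon T)}\ \Ec\Big(\beta\int_t^\cdot u\,dW\Big)_T\ e^{-\beta(K^\P_T-K^\P_t)}.
\end{equation}
Take $t=0$. A stochastic exponential has mean at most one and $\bar Y_0\le v$, so $\mathcal C(\P,\pi)\le v+\varepsilon T$ for every $\P\in\Pc^*$.

\step3 \emph{Admissibility.} By \eqref{eq:2bsde},
$$\int_0^\cdot Z\,dR\ge\bar Y-v+\int_0^\cdot g(\sigma Z)ds,$$
and $\bar Y^-$ is of class (D). So the local martingale $\int Z\,dR$ is a $\Q$-supermartingale, and $\int_0^Tg(\sigma Z)ds$ is $\Q$-integrable. By \eqref{eq:select}, $\int_0^T(|u|^2+c(\pi))ds$ is integrable too. Therefore
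$$G^\pi=\int_0^\cdot Z\,dR+\int_0^\cdot(\theta/\beta-u)dW-\int_0^\cdot c(\pi)ds$$
is a $\Q$-supermartingale, and $\pi\in\Ac_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c=0$ on $A$ and $c=\infty$ elsewhere. Then \eqref{eq:gc} is \eqref{eq:gexp}, and $\E^\P[U(X^\pi_T-\xi)]=-e^{-\beta(x-\mathcal C(\P,\pi))}$. By Proposition \ref{prop:cost} and Theorem \ref{thm:2bsde}, each of (a), (b) and (c) is equivalent to $v<\infty$, and then $v=Y_0^\star$. The distance to $\sigma A$ is attained when this set is closed.
\end{proof}

\subsection{A min-max property}

The next result extends the min-max theorem of \cite{mpz}. It needs neither convexity nor compactness.

\begin{Theorem}\label{thm:minmax}
Whether or not the value is finite,
$$V^\xi(x)=\inf_{\P\in\Pc^*}\ \sup_{\pi\in\Ac}\E^\P[U(X^\pi_T-\xi)]=\inf_{\P\in\Pc^*}V^{\xi,\P}(x).$$
\end{Theorem}

\begin{proof}
The three quantities are in nondecreasing order, and the outer two are equal by Proposition \ref{prop:cost}.
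\end{proof}

\subsection{The minimum condition}

In \cite{stz,mpz,lin}, the solution is singled out by the condition
\begin{equation}\label{eq:mincond}
\einf_{\P'\in\Pc^*(t^+,\P)}\E_t^{\P'}\big[K_T^{\P'}-K_t^{\P'}\big]=0,\quad\P\text{-a.s.},\ \P\in\Pc^*,\ t\le T.
\end{equation}
The minimal solution always satisfies a localized form of this condition. For bounded measurable data it satisfies the condition itself.

\begin{Theorem}\label{thm:min}
Let $g$ be given by \eqref{eq:gc}, with $v<\infty$, and let $(Y,Z)$ be the minimal solution of \eqref{eq:main}.
\begin{itemize}
\item[\rm(i)] For $t\le T$ and $m>0$, let $\tau_m=T\wedge\inf\{s\ge t:\int_t^sg(\sigma Z)dr\ge m\}$. Then, for all $\P\in\Pc^*$,
$$\einf_{\P'\in\Pc^*(t^+,\P)}\E_t^{\Q'}\big[1\wedge(K^{\P'}_{\tau_m}-K^{\P'}_t)\big]=0,\quad\P\text{-a.s.}$$
\item[\rm(ii)] Suppose that $\xi$, $\theta$ and $g(0)$ are bounded. Then $(Y,Z)$ is the only supersolution with bounded $Y$ that satisfies \eqref{eq:mincond}. Moreover $\int Z\,dB$, and $\int\pi^*dB$ if $\pi^*$ exists, are BMO martingales with norms bounded uniformly in $\P$.
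\end{itemize}
\end{Theorem}

\begin{proof}
(i) Work under $\P'$, with $\pi$ and $u$ as in \eqref{eq:select}. Let $\kappa=K^{\P'}_{\tau_m}-K^{\P'}_t$ and $D=\Ec(\beta\int_t^\cdot u\,dW)_{\tau_m}$. Since $\int_t^{\tau_m}|\beta u|^2dr\le2\beta(m+\varepsilon T)$, we have
$$\E_t^{\Q'}[D]=1,\qquad\E_t^{\Q'}[1/D]\le e^{2\beta(m+\varepsilon T)}.$$
Conditioning \eqref{eq:upper} at time $t$ and using \eqref{eq:lower}, we get
$$\E_t^{\Q'}[De^{-\beta\kappa}]\ge e^{-\beta(\bar Y_t-y_t^{k,\P'}+\varepsilon T)}.$$
Thus $\E_t^{\Q'}[D(1-e^{-\beta\kappa})]\le\beta(\bar Y_t-y_t^{k,\P'}+\varepsilon T)$. Apply the Cauchy--Schwarz inequality and let $\varepsilon\to0$:
$$\E_t^{\Q'}\big[(1-e^{-\beta\kappa})^{1/2}\big]^2\le\beta e^{2\beta m}\big(\bar Y_t-y_t^{k,\P'}\big).$$
The claim follows from \eqref{eq:rep}.

(ii) Constants $C$ do not depend on the model. Select $\pi^0$ attaining \eqref{eq:gc} at $w=0$ up to an error of $1$. Then $\sigma\pi^0$ and $c(\pi^0)$ are bounded, so $y^{\pi^0}\le C$. By \eqref{eq:lower} and \eqref{eq:rep}, $Y$ is bounded.

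The estimates that follow are those of \cite{pz,lin}. Since $\sqrt g$ is Lipschitz,
$$|\widehat F(z)|\le C(1+|\sigma z|^2),\qquad|\widehat F(z)-\widehat F(z')|\le C(1+|\sigma z|+|\sigma z'|)\,|\sigma(z-z')|.$$
For any bounded supersolution, It\^o's formula for $e^{-\lambda Y}$ with $\lambda$ large shows that $\int Z\,dB$ is uniformly BMO. By the energy inequalities, $K^\P_T-K^\P_t$ then has uniformly bounded conditional moments of every order. The assertion on $\pi^*$ follows from $|\sigma\pi^*|\le C(1+|\sigma Z|)$.

Now let $\kappa=K_T^{\P'}-K_t^{\P'}$. We have $\E_t^{\Q'}\int_t^Tg(\sigma Z)dr\le C$, so $\E_t^{\Q'}[\1_{\{\tau_m<T\}}]\le C/m$. By (i), $\einf_{\P'}\E_t^{\Q'}[1\wedge\kappa]=0$. As $\theta$ is bounded, the moment bounds and the Cauchy--Schwarz inequality give $\E_t^{\P'}[\kappa]\le C\,\E_t^{\Q'}[1\wedge\kappa]^{1/2}$. This proves \eqref{eq:mincond}.

Finally, let $(Y',Z',K')$ be a bounded supersolution satisfying \eqref{eq:mincond}. Linearizing $\widehat F$ gives
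$$0\le Y'_t-Y_t\le\E_t^{\P'}\Big[\Ec\Big(\int_t^\cdot\mu\,dB\Big)_T(K'_T-K'_t)\Big],$$
where $\int\mu\,dB$ is uniformly BMO. By the reverse H\"older inequality \cite[Theorem 3.1]{kaz} and the moment bounds, the right side is at most $C\,\E_t^{\P'}[K'_T-K'_t]^r$ for some $r>0$. Hence $Y'=Y$.
\end{proof}

\begin{Remark}
Part (ii) applies in the setting of \cite{mpz}. There, every $A$-valued BMO strategy is admissible, and $\pi^*$ is BMO. So the value does not change if $\Ac$ is replaced by the BMO class, and $(Y,Z)$ is the solution found in \cite{mpz,lin} whenever their hypotheses hold.
\end{Remark}

\section{Robust power utility}\label{sec:pow}

Let $U(x)=-x^{-\gamma}/\gamma$ with $\gamma>0$. A strategy $\rho$ now records proportions of wealth, so that $X^\rho=x\,\Ec(\int\rho\,dR)$ with $x>0$. We allow every $A$-valued $\G$-predictable $\rho$ with $\int_0^T|\sigma\rho|^2dt<\infty$ q.s. Consider
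$$V(x)=\sup_\rho\ \inf_{\P\in\Pc^*}\E^\P\big[U(X^\rho_Te^{-\xi})\big].$$
The problem in \cite{mpz} corresponds to $\xi=0$.

\begin{Theorem}\label{thm:pow}
Consider \eqref{eq:main} with $\beta=\gamma$ and
$$g_t(w)=\frac{1+\gamma}2\dist^2\Big(\frac{\gamma w+\theta_t}{1+\gamma},\ \sigma_tA_t\Big)+\frac{|\gamma w+\theta_t|^2}{2\gamma(1+\gamma)}.$$
This equation has a minimal solution $(Y,Z)$ if and only if $V(x)>-\infty$, which is always the case if $\xi=0$ and $0\in A$. Then
$$V(x)=-\frac1\gamma x^{-\gamma}e^{\gamma Y_0^\star},$$
and the supremum and infimum may be interchanged. If $\sigma A$ is closed a.e.\ in every model, there is an optimal strategy $\rho^*$, with
$$\sigma_t\rho_t^*\in\proj_{\sigma_tA_t}\Big(\frac{\gamma\sigma_tZ_t+\theta_t}{1+\gamma}\Big).$$
\end{Theorem}

\begin{proof}
Let $c(\rho)=\frac12|\sigma\rho|^2$ on $A$ and $c=\infty$ elsewhere. Completing the square in \eqref{eq:gc} gives the stated generator. We have $X^\rho=xe^{G^\rho}$, and the expected utility is $-\frac1\gamma x^{-\gamma}e^{\gamma\mathcal C(\P,\rho)}$. In view of Proposition \ref{prop:cost}, it remains to check that $\mathcal C(\P,\rho)<\infty$ implies $\rho\in\Ac^\P_c$.

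In that case $(\zeta-\tilde G_T^\rho)^+$ is $\Q$-integrable by \eqref{eq:change}. By viability, so is $(G_T^\rho)^-$. Since $e^{G^\rho}$ is a $\Q$-supermartingale, Jensen's inequality shows that $G^\rho$ is one too.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Example 1: A call option with integer positions}\label{ex:call}

Let $d=1$, $\mathbf D=[\underline a,\overline a]$ with $\underline a>0$, and let $b$ be bounded. Take $A=\mathbb Z$, $S_0=1$ and $\xi=(S_T-1)^+$. The strategy $\pi=\lfloor S\rfloor$ has wealth
$$X^\pi=x+S-1-\int_0^\cdot(S-\pi)dR.$$
As $0\le S-\pi\le1$, it is admissible and $\sup_\P\E^\P[e^{\beta(\xi-X_T^\pi)}]<\infty$. Theorem \ref{thm:main} therefore gives the value and an optimal strategy.

Under a constant volatility, $\xi$ has no exponential moment of positive order. The terminal wealth of a BMO strategy has one, by the John--Nirenberg inequality. By the Cauchy--Schwarz inequality, every BMO strategy thus has expected utility $-\infty$. So the admissible class of \cite{mpz} has to be enlarged.

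\subsection{Example 2: Vanishing volatility}

Take the weak formulation with $\mathbf D=\{a:0\le a\le\overline a\}$. Let $b$ be bounded, let $A$ be a fixed compact set, and let $\xi^-$ be integrable under each $\P\in\Pc$. Some models may admit arbitrage, but they need not be discarded.

Let $\delta_t=\max_{\pi\in A}\pi\cdot b_t$. Apply Proposition \ref{prop:cost} with drift $0$, liability $\xi-\int_0^T\delta_tdt$, and cost $c_t(\pi)=\delta_t-\pi\cdot b_t$ on $A$, infinite elsewhere. This is the original problem. Every model is now viable, and every $A$-valued strategy is admissible. So the min-max identity holds over all of $\Pc$, and an optimal strategy exists whenever the value is finite.

\subsection{Example 3: The remaining hypotheses}

\emph{Viability cannot be dropped.} Let $\Pc$ consist of the Wiener measure, with $d=1$, $b=0$ and $A=\R$. Let $\xi\le0$ with $\E[\xi]=-\infty$. Replicating $\xi\vee(-n)$ shows that the supremum of expected utility is $0$. It is not attained, and it is not of the form $-e^{-\beta(x-y)}$ with $y\in\R$.

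\emph{Closedness of $\sigma A$ is needed for attainment.} Let $d=2$, $\mathbf D=\{{\rm diag}(1,0)\}$, $b=0$, $\xi=0$ and $A=\{\pi:\pi^1\pi^2=1\}$. Jensen's inequality and constant strategies with $\pi^1\to0$ give the value $U(x)$. An optimal strategy would have constant wealth, which is impossible.

\subsection{Example 4: Other utility functions}

Theorem \ref{thm:minmax} depends on the absolute risk aversion being constant.

\begin{Proposition}
Let $U\in C^2(\R)$ with $U'>0$ and $|U(y)|\le Ce^{C|y|}$. If $U''/U'$ is not constant, there is a market with $b=0$, $1\le\widehat a\le2$, compact constraints and a bounded liability such that, for some $x$,
$$\sup_{\pi\in\Ac}\inf_{\P\in\Pc}\E^\P[U(X_T^\pi-\xi)]<\inf_{\P\in\Pc}\sup_{\pi\in\Ac}\E^\P[U(X_T^\pi-\xi)].$$
\end{Proposition}

\begin{proof}
Let $u_2(y)=\frac12\big(U(y+\varepsilon)+U(y-\varepsilon)\big)=U(y-p_\varepsilon(y))$. By Taylor's formula, the risk premium satisfies the Arrow--Pratt expansion
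$$p_\varepsilon(y)=-\frac{\varepsilon^2}2\frac{U''(y)}{U'(y)}+o(\varepsilon^2).$$
So we can fix $\varepsilon$, $y_1$, $y_2$ and $\ell$ with $p_\varepsilon(y_1)<\ell<p_\varepsilon(y_2)$. Put $u_1(y)=U(y-\ell)$ and $x=(y_1+y_2)/2$. Then $u_1-u_2$ has opposite strict signs at $y_1$ and $y_2$.

Take $d=1$ and $T=3$. Let $\mathbf D_t=[1,2]$ for $t\in(1,2]$ and $\mathbf D_t=\{1\}$ otherwise. Let $A_t=\{-1,1\}$ for $t\le1$ and $A_t=\{0\}$ afterwards. On the event $\{\int_1^2\widehat a\,dt=1\}$, set $I=1$ and $\xi=\ell$. On its complement, set $I=2$ and $\xi=\varepsilon\,{\rm sign}(B_3-B_2)$.

The expected utility is $\E^\P[u_I(X_1^\pi)]$. By L\'evy's theorem, $X_1^\pi-x$ has the law of a standard normal variable $N$ for all $\pi$ and $\P$. Given $\pi$, there is a model in which $I$ minimizes $u_i(X_1^\pi)$. Hence the left side equals
$$\tfrac12\,\E\big[\min_iu_i(x+N)+\min_iu_i(x-N)\big].$$
Given $\P$, average over the two strategies equal to $1$ and to $-1$ on $[0,1]$. This shows that the right side is at least
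$$\tfrac12\,\E\big[\min_i\{u_i(x+N)+u_i(x-N)\}\big].$$
The second integrand dominates the first, and strictly so when $x+N$ is near $y_1$.
\end{proof}

\end{document}
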